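\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\setminus}
\newcommand{\Oc}{O\chi}

\begin{document}
\title{Optimal orthogonal colourings of graphs far from a union of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for large $q$, every graph with at most $q^2$ vertices and maximum degree less than $q$ has two orthogonal proper $q$-colourings, unless it is within $o(q^3)$ edges of $q$ disjoint copies of $K_q$. Both bounds are best possible. This proves a conjecture of Caro and Yuster for all large graphs outside this one extremal family. It also determines the largest orthogonal chromatic number of a graph with $n$ vertices and maximum degree $\Delta$, exactly if $\Delta/\sqrt n$ is bounded away from $1$ and asymptotically otherwise.
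\end{abstract}

\section{Introduction}

Two Latin squares of the same order are \emph{orthogonal} if no ordered pair of symbols appears twice when they are superimposed. Archdeacon, Dinitz and Harary~\cite{ADH} carried this notion over to edge colourings, and Caro and Yuster~\cite{CY} to vertex colourings. An \emph{orthogonal $q$-colouring} of a graph $G$ is a pair of proper colourings $c_1,c_2:V(G)\to[q]$ such that the pairs $(c_1(v),c_2(v))$, $v\in V(G)$, are distinct. The least such $q$ is the \emph{orthogonal chromatic number} $\Oc(G)$. A graph on $n$ vertices has $\Oc(G)\ge\lceil\sqrt n\,\rceil$, and equality is expected whenever the degrees are below $\sqrt n-1$.

\begin{conjecture}[Caro, Yuster~\cite{CY}]\label{conj}
Every graph $G$ on $n$ vertices with $\Delta(G)<\sqrt n-1$ satisfies $\Oc(G)=\lceil\sqrt n\,\rceil$.
\end{conjecture}

If $n=q^2$, then each colouring in an orthogonal $q$-colouring has all its classes of size $q$. So the conjecture asks for two colourings of the kind provided by the Hajnal--Szemer\'edi theorem~\cite{HS} that are orthogonal to each other. The following bounds hold for all graphs.

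\begin{theorem}[Caro, Yuster~\cite{CY}]\label{old}
Let $G$ have $n$ vertices and maximum degree $\Delta$. Then $\Oc(G)\le\Delta+\lceil n/(\Delta+1)\rceil$. If $\Delta\le(\sqrt n-1)/4$, then $\Oc(G)=\lceil\sqrt n\,\rceil$.
\end{theorem}

An orthogonal $q$-colouring of $G$ is the same as a packing of $G$ with the rook's graph $K_q\,\square\,K_q$. The constant $1/4$ is the one given by the Sauer--Spencer theorem~\cite{SS}, and the packing theorem of Kaul, Kostochka and Yu~\cite{KKY} raises it to $0.3-o(1)$. MacKeigan~\cite{Mac} reached $1/2-o(1)$ for graphs of bounded degeneracy. General packing bounds do not go further: the Bollob\'as--Eldridge--Catlin condition~\cite{BE,Cat} also stops at $1/2$.

Our aim is to reach the exact degree bound. Let $qK_q$ denote the disjoint union of $q$ copies of $K_q$. A graph with at most $q^2$ vertices is \emph{$(\gamma,q)$-extremal} if, once it has been padded to $q^2$ vertices with isolated ones, it can be turned into $qK_q$ by adding and deleting at most $\gamma q^3$ edges.

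\begin{theorem}\label{main}
For every $\gamma>0$ there exists $q_0$ such that the following holds for all $q\ge q_0$. If $G$ has at most $q^2$ vertices, $\Delta(G)<q$ and $G$ is not $(\gamma,q)$-extremal, then $\Oc(G)\le q$.
\end{theorem}

Neither the number of vertices nor the degree can be increased, even by one. The degree condition is weaker than that of Conjecture~\ref{conj}, and $G$ may contain many copies of $K_q$. We do not settle the conjecture for extremal graphs. For these our bound is $(1+o(1))\sqrt n$.

We think of an orthogonal colouring as a way of putting the vertices into the cells of a $q\times q$ grid, with no edge inside a row or a column. The proof combines a random greedy process with deterministic switchings. The process is studied in Section~\ref{sec:greedy}. It treats all rows alike and all columns alike, and each of its steps influences few others. These two facts show that its outcome is quasirandom, without any need to follow its trajectory.

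In Section~\ref{sec:dico} we split the graph into sparse vertices and almost-cliques, and show that a graph which is not extremal has many very sparse vertices. The process places the sparse vertices, except for a few very sparse ones that we hold back (Section~\ref{sec:sparse}). This leaves enough spare cells to place the almost-cliques one at a time (Section~\ref{sec:cliques}). Here the degree bound is tight, and we need the resulting holes to be spread evenly. In Section~\ref{sec:complete} we use switchings to fill the holes with the vertices held back. The almost-cliques are placed without any randomness, but they send so few edges to the sparse vertices that the switchings survive.

\medskip

The same argument determines the extremal function in terms of $n$ and $\Delta$ outside a narrow window.

\begin{theorem}\label{function}
For every $\eps>0$ there exists $n_0$ such that every graph $G$ with $n\ge n_0$ vertices and maximum degree $\Delta$ satisfies $\Oc(G)\le(1+\eps)\max\{\Delta,\sqrt n\}$. If $|\Delta-\sqrt n|\ge\eps\sqrt n$, then
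$$\Oc(G)\le\max\{\Delta+1,\lceil\sqrt n\,\rceil\}\;.$$
\end{theorem}

The second bound is attained by $K_{\Delta+1}$ together with isolated vertices. In particular, the term $\lceil n/(\Delta+1)\rceil$ in Theorem~\ref{old} can be replaced by $1$ as soon as $\Delta\ge(1+o(1))\sqrt n$. Both theorems are proved in Section~\ref{sec:final}. Section~\ref{sec:appl} gives two applications, and Section~\ref{sec:rem} discusses what remains open.

\section{Random greedy placements}\label{sec:greedy}

In Sections~\ref{sec:greedy}--\ref{sec:complete}, $G$ is a graph with exactly $q^2$ vertices and $\Delta(G)<q$. In a hierarchy such as $1/q\ll\eps\ll\alpha$, the constants are chosen from right to left, each one small enough in terms of those already chosen. Asymptotic notation refers to $q\to\infty$ with all constants fixed. We use the inequalities of Chernoff~\cite{JLR} and McDiarmid~\cite{McD} in their usual forms.

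\begin{definition*}
A \emph{cell} is an element of $[q]^2$ and a \emph{line} is a row or a column. A \emph{placement} is an injective map from a subset of $V(G)$ to the cells such that no line contains two adjacent vertices. A line is \emph{open} for a vertex $v$ if it contains no neighbour of $v$. A cell, empty or not, is \emph{open} for $v$ if both its lines are.
\end{definition*}

An orthogonal $q$-colouring is thus a placement of the whole of $V(G)$.

Fix constants $c>0$ and $L\in\mathbb N$, and a set $P\subseteq V(G)$ of size $h\ge cq^2$. A \emph{proposal} is a pair $(v,z)\in P\times[q]^2$. Two proposals \emph{conflict} if they have the same vertex, or the same cell, or adjacent vertices and cells in a common line. A uniformly random proposal conflicts with a given one with probability at most
\begin{equation}\label{eq:conf}
\frac1h+\frac1{q^2}+\frac qh\cdot\frac2q\le\frac4h\;.
\end{equation}
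Let $T=Lh$ and let $\omega=(\omega_1,\dots,\omega_T)$ be a sequence of independent uniform proposals. Go through them in order, accepting each one that conflicts with no proposal accepted before. The accepted proposals form the \emph{random greedy placement} $\varphi_0$ of $P$. Its distribution is invariant under permuting the rows, permuting the columns and transposing the grid.

Let $D_t(\omega)$ be the set of indices $s$ for which there is a sequence $t=t_0<t_1<\dots<t_a=s$, with $a\ge0$, in which consecutive proposals conflict. We bound its size by counting increasing paths, as in the work of Nguyen and Onak~\cite{NO}.

\begin{lemma}\label{lem:infl}
For every fixed $j\in\mathbb N$ we have $\bE|D_t|^j=O(1)$, uniformly in $t$.
\end{lemma}
\begin{proof}
Give each $s\in D_t\sm\{t\}$ a parent, namely the first index in $D_t$ whose proposal conflicts with $\omega_s$. This makes $D_t$ a tree in which indices increase away from the root $t$. Given $(s_1,\dots,s_j)\in D_t^j$, add the paths from $t$ to $s_1,\dots,s_j$ one at a time, and let $a_i$ be the number of new indices on the $i$-th path. The tuple is determined by the $j$ sets of new indices and the $j$ old indices from which they hang; if $a_i=0$, then the old index is $s_i$ itself.

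With $a=\sum_i a_i$, there are at most $(a+1)^j\prod_i T^{a_i}/a_i!$ such descriptions. Each prescribes a tree with $a$ edges. By~\eqref{eq:conf}, exposing the proposals in order, all these edges are conflicts with probability at most $(4/h)^a$. Hence
$$\bE|D_t|^j\le\sum_{a_1,\dots,a_j\ge0}(a+1)^j\prod_{i}\frac{(4L)^{a_i}}{a_i!}\;,$$
which is finite and independent of $q$.
\end{proof}

A real function of a placement is \emph{local} if it depends only on the contents of at most four given lines, and changes by at most $1$ when one vertex is removed.

\begin{lemma}\label{lem:conc}
If $f$ is local, then $\bP\big(|f(\varphi_0)-\bE f(\varphi_0)|>q^{3/4}\big)=O(q^{-5})$.
\end{lemma}
\begin{proof}
Write $f(\omega)$ for $f(\varphi_0)$. Let $k_t(\omega)$ be the number of $s\in D_t(\omega)$ for which the cell of $\omega_s$ lies in one of the given lines. For a single line $\ell$, define $k_{t,\ell}$ in the same way. The sum of $k_{t,\ell}^j$ over all rows $\ell$ is at most $|D_t|^j$, and the same holds for columns. By symmetry and Lemma~\ref{lem:infl}, $\bE k_t^j=O(1/q)$ for every fixed $j\geq 1$.

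Let $\omega'$ be obtained from $\omega$ by resampling $\omega_t$. If step $s>t$ is accepted in only one of the two runs, then $\omega_s$ conflicts with an earlier proposal that is accepted in only one of them. By induction, $s\in D_t(\omega)\cup D_t(\omega')$. It follows that $|f(\omega)-f(\omega')|\le k_t(\omega)+k_t(\omega')$.

Let $X_t=\bE[f(\omega)-f(\omega')\mid\omega_1,\dots,\omega_t]$, so that $f-\bE f=\sum_tX_t$ is a sum of martingale differences. Write $\bE_{t-1}$ for expectation given $\omega_1,\dots,\omega_{t-1}$. Since $k_t$ does not depend on these variables, Jensen's inequality gives $\bE_{t-1}|X_t|^j=O(1/q)$ at every point. The Burkholder--Rosenthal inequality~\cite{Bur} states that, for $j\ge2$ and a constant $C_j$,
$$\bE\Big|\sum_tX_t\Big|^j\le C_j\Big(\bE\Big(\sum_t\bE_{t-1}X_t^2\Big)^{j/2}+\sum_t\bE|X_t|^j\Big)\;.$$
As $T=O(q^2)$, the right-hand side is $O(q^{j/2})$. Take $j=20$ and apply Markov's inequality.
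\end{proof}

The next lemma is a version of the repeated colours argument of Molloy and Reed~\cite{MR}.

\begin{lemma}\label{lem:rep}
Fix $\zeta>0$. Let $N\subseteq P$ have fewer than $q$ vertices and contain at least $\zeta q^2$ non-adjacent pairs. With probability $1-O(q^{-5})$, at least $10^{-6}\zeta q$ rows contain two or more vertices of $N$ under $\varphi_0$. The same holds for columns.
\end{lemma}
\begin{proof}
We only look at the first $\lfloor h/100\rfloor$ steps. Let $I$ be the set of those that propose a vertex of $N$. Since $|N|\ge\sqrt{2\zeta}\,q$, Chernoff's inequality allows us to condition on $I$ and to assume that $|N|/200\le|I|\le|N|/50$.

Call a pair of steps in $I$ \emph{good} if they propose distinct non-adjacent vertices and distinct cells of the same row, and no other step in $I$ shares a vertex, a row or a column with either of them. A given pair is good with probability at least
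$$\frac{2\zeta q^2}{|N|^2}\cdot\frac{q-1}{q^2}\cdot\Big(1-\frac{5|I|}{|N|}\Big)\ge\frac{1.7\,\zeta q}{|N|^2}\;.$$
So the number $Y$ of good pairs has mean at least $2\cdot10^{-5}\zeta q$. Distinct good pairs share no vertex, row or column, so changing one proposal changes $Y$ by at most $4$. As $|I|\le q$, McDiarmid's inequality gives $Y\ge10^{-5}\zeta q$ with probability $1-e^{-\Omega(q)}$.

Now expose the other steps, which are independent and uniform on $(P\sm N)\times[q]^2$. Each conflicts with some good pair with probability at most $8Y/h$. It conflicts with at most two good pairs, one through its row and one through its column. By Chernoff's inequality, with probability $1-e^{-\Omega(q)}$ at most $Y/4$ steps cause such a conflict. Both proposals of each of the remaining $Y/2$ or more good pairs are accepted.
\end{proof}

\section{Dichotomy}\label{sec:dico}

\begin{definition*}
A vertex is \emph{$\beta$-sparse} if its neighbourhood spans at most $(1-\beta)q^2/2$ edges. A set $K\subseteq V(G)$ is an \emph{$\eps$-clique} if it is non-empty, $|K|\le(1+\eps)q$ and every vertex of $K$ has at least $(1-\eps)q$ neighbours in $K$.
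\end{definition*}

A vertex of an $\eps$-clique $K$ has at most $\eps q$ neighbours outside $K$ and at most $2\eps q$ non-neighbours inside it. Its neighbourhood therefore spans at least $(1-\eps)(1-3\eps)q^2/2$ edges, so it is not $4\eps$-sparse.

Decompositions of the following kind go back to Reed~\cite{Reed} (see also~\cite{ACK}). We give a short proof of the form that we need.

\begin{lemma}\label{lem:dec}
For $0<\eps<1/10$, there is a partition $V(G)=S\cup K_1\cup\dots\cup K_m$ in which every vertex of $S$ is $(\eps^2/9)$-sparse and every $K_i$ is an $\eps$-clique.
\end{lemma}
\begin{proof}
Let $\lambda=\eps/3$ and write $d(u,v)=|N(u)\cap N(v)|$. Call $v$ \emph{dense} if it is not $\lambda^2$-sparse, and call a neighbour $u$ of $v$ \emph{close to $v$} if $d(u,v)\ge(1-\lambda)q$. If $v$ is dense and has $g$ close neighbours, then
$$(1-\lambda^2)q^2<\sum_{u\in N(v)}d(u,v)\le gq+(q-g)(1-\lambda)q\;.$$
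Thus $g>(1-\lambda)q$, and fewer than $\lambda q$ neighbours of $v$ are not close. Two dense vertices with $d(v,v')>2\lambda q$ consequently have a neighbour that is close to both, and hence $d(v,v')\ge(1-2\lambda)q$.

Choose a maximal family $v_1,\dots,v_m$ of dense vertices with $d(v_i,v_j)\le2\lambda q$ for $i\ne j$, and let
$$K_i=\{u:\,d(u,v_i)\ge(1-2\lambda)q\}\;.$$
These sets cover the dense vertices. They are disjoint, since a vertex of $K_i\cap K_j$ would force $d(v_i,v_j)\ge(1-4\lambda)q$. As $|N(v_i)\sm K_i|<\lambda q$, each vertex of $K_i$ has at least $(1-3\lambda)q$ neighbours in $K_i$. Finally, summing the degrees of the vertices of $N(v_i)$ gives $|K_i|(1-2\lambda)q\le q^2$, so $|K_i|\le(1+3\lambda)q$.
\end{proof}

\begin{lemma}\label{lem:dico}
Suppose that $1/q\ll\beta\ll\gamma$. Then one of the following holds:
\begin{itemize}
\item[i)] at least $\beta q^2$ vertices of $G$ are $\beta$-sparse;
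\item[ii)] $G$ is $(\gamma,q)$-extremal.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that i) fails and apply Lemma~\ref{lem:dec} with $\eps=3\sqrt\beta$. Then $|S|<\beta q^2$, so $m\ge(1-\beta)q/(1+\eps)$. Take $\min\{m,q\}$ of the $\eps$-cliques and choose $\lceil(1-\eps)q\rceil$ vertices from each. The chosen sets cover at least $(1-3\eps)q^2$ vertices, and each induces a graph of minimum degree at least $(1-4\eps)q$. Extend them to a partition of $V(G)$ into $q$ sets of size $q$. The corresponding copy of $qK_q$ shares at least $(1-7\eps)q^3/2$ edges with $G$. Both graphs have at most $q^3/2$ edges, so they differ in at most $7\eps q^3\le\gamma q^3$ edges.
\end{proof}

\section{Sparse vertices}\label{sec:sparse}

In this section and the next two we assume that at least $\beta q^2$ vertices are $\beta$-sparse, and that
$$1/q\ll\delta\ll\eps\ll\alpha\ll\beta\ll1\;.$$
Put $\sigma=10^{-8}\beta$. Let $S,K_1,\dots,K_m$ be given by Lemma~\ref{lem:dec}, and note that $m\le2q$ and that $S$ contains all $\beta$-sparse vertices. For $v\in S$, let $d^*(v)$ be the number of neighbours of $v$ outside $S$. Then
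\begin{equation}\label{eq:dstar}
\sum_{v\in S}d^*(v)\le\eps q^3\;.
\end{equation}

We first choose the set $A$ of vertices that may be moved at the end of the proof. They have to keep many open lines while this happens.

\begin{lemma}\label{lem:A}
There is a set $A\subseteq S$ with $|A|\ge\beta q^2/4$ such that, for every $v\in A$, either $d(v)\le(1-\beta/4)q$ or $(N(v)\cap S)\sm A$ contains at least $\beta q^2/30$ non-adjacent pairs.
\end{lemma}
\begin{proof}
Let $B$ be the set of $\beta$-sparse vertices with $d^*(v)\le\sqrt\eps\,q$. By~\eqref{eq:dstar}, $|B|\ge(\beta-\sqrt\eps)q^2$. If $v\in B$ and $d(v)>(1-\beta/4)q$, then $N(v)$ contains at least $\beta q^2/5$ non-adjacent pairs, and at least $\beta q^2/6$ of them lie in $S$.

Put each vertex of $B$ into $A$ independently with probability $1/2$. The number of these pairs that avoid $A$ has mean at least $\beta q^2/24$. It depends on fewer than $q$ choices, each with effect at most $q$. The lemma follows from McDiarmid's inequality and a union bound.
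\end{proof}

Fix $A_0\subseteq A$ with $|A_0|=\lceil\alpha q^2\rceil$ and let $P=S\sm A_0$. Note that $|P|\ge\beta q^2/5$.

\begin{definition*}
A set $Z$ of cells is \emph{$(d,\eta)$-uniform} if every line contains $(d\pm\eta)q$ cells of $Z$, and $|Z\cap(X\times Y)|=d|X||Y|\pm\eta q^2$ for all $X,Y\subseteq[q]$.
\end{definition*}

\begin{lemma}\label{lem:sparse}
There is a placement $\varphi_1$ of $P$ with the following properties:
\begin{itemize}
\item[(S1)] the set $E$ of empty cells is $(e,3\delta)$-uniform, where $e=|E|/q^2$;
\item[(S2)] the set of cells occupied by $A$ is $(d,3\delta)$-uniform for some $d\ge\beta/5$;
\item[(S3)] in every line, the sum of $d^*(v)$ over its vertices is at most $2\eps q^2$;
\item[(S4)] in any placement that agrees with $\varphi_1$ on $S\sm A$, each vertex of $A$ has at least $\sigma q$ open rows and at least $\sigma q$ open columns;
\item[(S5)] every cell is open for at least $\sigma^2|A|-5\delta q^2$ vertices of $A$;
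\item[(S6)] for all $U\subseteq A$ and $Y\subseteq[q]^2$, there are at least $\sigma^2|U||Y|-\delta q^4$ pairs $(u,z)\in U\times Y$ such that $z$ is open for $u$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $L$ with $1/q\ll1/L\ll\delta$ and let $\varphi_0$ be the random greedy placement of $P$. Let $t(z,z')$ be the number of vertices of $A$ for which both cells $z$ and $z'$ are open. The following $O(q^4)$ functions are local:
\begin{itemize}
\item for $Z$ the set of empty cells, or the set of cells occupied by $A$, the number of cells of $Z$ in a given line, and the number of columns in which $Z$ meets both of two given rows;
\item the sum of $d^*(v)/q$ over the vertices in a given line;
\item $t(z,z')/q$, for given cells $z$ and $z'$, possibly equal.
\end{itemize}
Let $\cG$ be the event that all of them are within $q^{3/4}$ of their means, and that the conclusion of Lemma~\ref{lem:rep} holds in each of the $O(q^2)$ cases in which we use it below. Then $\bP(\cG)=1-o(1)$. We first record what $\cG$ implies.

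\smallskip\noindent\emph{Open lines.}
Let $v\in A$. Either $d(v)\le(1-\beta/4)q$, or Lemma~\ref{lem:rep} applies to $(N(v)\cap S)\sm A$ with $\zeta=\beta/30$. In the second case at least $\sigma q$ rows and $\sigma q$ columns each contain two neighbours of $v$ from $S\sm A$. Since $d(v)<q$, (S4) holds for every placement $\varphi_1$ of $P$ that extends $\varphi_0$.

Let $v\in P$. As $v$ is $(\eps^2/9)$-sparse, either $|N(v)\cap P|\le(1-\eps^2/36)q$, or Lemma~\ref{lem:rep} applies to $N(v)\cap P$ with $\zeta=\eps^2/45$. So $v$ has at least $\sigma_0q$ open rows and $\sigma_0q$ open columns, where $\sigma_0=10^{-8}\eps^2$, in every extension of $\varphi_0$ that places only vertices of $P$.

\smallskip\noindent\emph{Uniformity.}
Let $Z$ be one of the two sets above and let $p=\bE|Z|/q^2$. By symmetry, every line contains $pq\pm q^{3/4}$ cells of $Z$, and the codegrees of any two pairs of distinct rows differ by at most $2q^{3/4}$. Counting by columns, the average codegree is $p^2q+O(q^{3/4})$. For any set $X$ of rows, expanding the square gives
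$$\sum_{y\in[q]}\Big(\sum_{x\in X}\big(\mathbf 1_Z(x,y)-p\big)\Big)^2=O(q^{11/4})\;.$$
By the Cauchy--Schwarz inequality, $Z$ is $(p,o(1))$-uniform. Also, by symmetry and~\eqref{eq:dstar}, the sum of $d^*(v)$ in any line is at most $\eps q^2+q^{7/4}$.

\smallskip\noindent\emph{Open cells.}
For $u\in A$, let $O_u$ be the set of cells open for $u$, so that $|O_u|\ge\sigma^2q^2$. The numbers $t(z,z)$ have the same mean, and their average over $z$ is at least $\sigma^2|A|$. So each of them is at least $\sigma^2|A|-2q^{7/4}$.

The numbers $t(z,z')$ with $z$ and $z'$ in no common line also have the same mean, and only $2q^3$ pairs are not of this form. Given $Y\subseteq[q]^2$, put $y_z=\mathbf 1_Y(z)-|Y|/q^2$. Since $\sum_zy_z=0$ and $|y_z|\le1$,
$$\sum_{u\in A}\Big(|O_u\cap Y|-\frac{|O_u||Y|}{q^2}\Big)^2=\sum_{z,z'}y_zy_{z'}\,t(z,z')=O(q^{23/4})\;.$$
Another use of Cauchy--Schwarz gives $\sum_{u\in U}|O_u\cap Y|\ge\sigma^2|U||Y|-o(q^4)$ for all $U\subseteq A$.

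\smallskip
We now show that $\varphi_0$ places almost all of $P$. At least $\alpha q^2$ cells are empty. So, if $\cG$ holds, each $v\in P$ has at least $\kappa q^2$ open empty cells at the end of the process, where $\kappa=\alpha\sigma_0^2/2$. These cells were open and empty at every earlier step. At any step at which $v$ is unplaced and has this many open empty cells, it gets placed with probability at least $\kappa/h$. Hence
$$\bP(\cG\text{ holds and }v\text{ is never placed})\le(1-\kappa/h)^{Lh}\le\delta^2/4\;.$$
By Markov's inequality, we can fix an outcome in $\cG$ in which at most $\delta^2q^2$ vertices of $P$ are unplaced.

Place these vertices one by one in open empty cells, avoiding the lines that have already received at least $\delta q$ of them. There are at most $2\delta q$ such lines. Each vertex has, when its turn comes, at least $\kappa q^2$ open cells that are empty in $\varphi_0$. Since $\kappa>\delta^2+2\delta$, a suitable cell exists. Let $\varphi_1$ be the result.

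We have added at most $\delta^2q^2$ vertices in total and at most $2\delta q$ to each line. An added vertex makes at most $2q$ cells cease to be open, for each of at most $q$ vertices. Properties (S1)--(S3), (S5) and (S6) now follow from the estimates for $\varphi_0$, with $d=|A\sm A_0|/q^2$ in (S2).
\end{proof}

\section{Almost-cliques}\label{sec:cliques}

We next place the $\eps$-cliques. A set of cells is a \emph{matching} if no two of them share a line. We would like to give each $\eps$-clique a matching and then distribute its vertices by Hall's theorem. There are two obstacles: an $\eps$-clique may have more than $q$ vertices, and some lines may be open for hardly any of them. Both are dealt with using the exact bound $\Delta(G)<q$ and a small supply of spare cells.

\subsection{Placing one almost-clique}

Let $K$ be an $\eps$-clique and let $\varphi$ be a placement whose domain avoids $K$. A line is \emph{heavy} for $K$ if at least $\sqrt\eps\,q$ vertices of $K$ have a neighbour in it under $\varphi$, and \emph{light} otherwise. At most $|K|\eps q/(\sqrt\eps\,q)\le2\sqrt\eps\,q$ rows are heavy, and the same holds for columns.

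\begin{lemma}\label{lem:one}
Let $J_0$ and $F$ be disjoint sets of empty cells such that $J_0$ is a matching of size at least $(1-\eps)q$, and
\begin{itemize}
\item[(F1)] every line contains at least $\alpha q/4$ cells of $F$;
\item[(F2)] $|F\cap(X\times Y)|>q$ whenever $|X|,|Y|\ge\alpha q/8$.
\end{itemize}
Let $\Lambda$ be a set of at most $q/4$ lines. Then $\varphi$ can be extended to $K$, using cells of $J_0$ and at most $40\sqrt\eps\,q$ cells of $F$, so that:
\begin{itemize}
\item[(T1)] no line receives more than two vertices, and all but at most $10\eps q$ lines receive exactly one;
\item[(T2)] a line of $\Lambda$ receives exactly one vertex, or else it is heavy and receives none.
\end{itemize}
\end{lemma}
\begin{proof}
We call a line \emph{used} once it contains a vertex of $K$. For $y\in K$, let $a(y)\le2\eps q$ be its number of non-neighbours in $K\sm\{y\}$. Let $M$ be an integer median of the values $a(y)$, and call $y$ \emph{tame} if $a(y)\le M$. At least half of the vertices of $K$ are tame. Since $\Delta(G)<q$,
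\begin{equation}\label{eq:tame}
\text{a tame vertex has at most $q-|K|+M$ neighbours outside $K$.}
\end{equation}

\smallskip\noindent\emph{Step 1: non-adjacent pairs.}
We start by putting some non-adjacent pairs in common lines, in the spirit of~\cite{ACK,Reed}. The complement of $G[K]$ has at least $M|K|/4$ edges and maximum degree at most $2\eps q$. So it contains $M|K|/(16\eps q)\ge2M$ disjoint edges. Take $2M$ of these pairs.

For each of the first $M$ pairs, choose an unused row outside $\Lambda$ that is open for both vertices. Put the two vertices in cells of $F$ in this row, whose columns are unused and open for both. This is possible by (F1), since at most $6\eps q$ rows or columns are ever used in this step, and at most $2\eps q$ are not open for the pair because of neighbours outside $K$. Treat the other $M$ pairs in the same way with rows and columns exchanged.

Exactly $3M$ rows and $3M$ columns are now used, and $k:=|K|-4M$ vertices remain, of which at least $q/3$ are tame. By~\eqref{eq:tame}, each remaining tame vertex has at least
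$$q-3M-(q-|K|+M)=k$$
unused open rows, and as many unused open columns.

\smallskip\noindent\emph{Step 2: heavy lines.}
Let $r$ be the number of unused light rows and let $b=\max\{0,k-r\}$. Every remaining tame vertex has at least $b$ unused open heavy rows. In particular, $b\le2\sqrt\eps\,q$. Define $b'\le 2\sqrt\eps\,q$ in the same way for columns.

Choose $b$ tame vertices and greedily put them in distinct unused heavy rows that are open for them. For each, use a cell of $F$ whose column is light, unused and open for it. Fewer than $7\sqrt\eps\,q$ columns fail these conditions, so (F1) provides such a cell. No heavy column has been used in doing so. We can therefore put $b'$ further tame vertices in heavy columns and light rows in the same way.

There remain $k':=k-b-b'\ge(1-5\sqrt\eps)q$ vertices. The number of unused light rows is $r-b'\ge k'$, and there are also at least $k'$ unused light columns. Choose a set $R$ of exactly $k'$ unused light rows that includes all those in $\Lambda$. Choose a set $C$ of $k'$ columns in the same way.

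\smallskip\noindent\emph{Step 3: a matching of cells.}
We find a matching of size $k'$ in $(J_0\cup F)\cap(R\times C)$. Begin with $J=J_0\cap(R\times C)$, which has size at least $(1-11\sqrt\eps)q$. Suppose that $J$ misses a row $x\in R$ and a column $y\in C$. Define
\begin{align*}
X&=\{x_1:\,(x_1,y_1)\in J\text{ and }(x,y_1)\in F\text{ for some }y_1\}\;,\\
Y&=\{y_2:\,(x_2,y_2)\in J\text{ and }(x_2,y)\in F\text{ for some }x_2\}\;.
\end{align*}
By (F1), both sets have size at least $\alpha q/4-11\sqrt\eps\,q\ge\alpha q/8$. By (F2), there is a cell $(x_1,y_2)\in F\cap(X\times Y)$ that is not in $J$. Replacing $(x_1,y_1)$ and $(x_2,y_2)$ by $(x,y_1)$, $(x_1,y_2)$ and $(x_2,y)$ enlarges $J$. After at most $11\sqrt\eps\,q$ such operations, $J$ has size $k'$.

\smallskip\noindent\emph{Step 4: the remaining vertices.}
Each of the $k'$ remaining vertices has all but at most $2\eps q$ cells of $J$ open. Each cell of $J$ lies in two light lines, so it is open for all but at most $2\sqrt\eps\,q$ of these vertices. By Hall's theorem, the vertices can be assigned bijectively to open cells of $J$. The only vertices of $K$ that share a line are the pairs from Step 1, so we obtain a placement.

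We have taken at most $4M+b+b'+33\sqrt\eps\,q\le40\sqrt\eps\,q$ cells from $F$. Exactly $2M\le4\eps q$ lines receive two vertices, and none of them is in $\Lambda$. Exactly $|K|-M\ge(1-3\eps)q$ rows are used, and as many columns, which gives (T1). The choice of $R$ and $C$ gives (T2).
\end{proof}

\subsection{Placing all the almost-cliques}

\begin{lemma}\label{lem:all}
The placement $\varphi_1$ extends to a placement $\varphi_2$ of $V(G)\sm A_0$ in which every line has at most $2\alpha q$ empty cells.
\end{lemma}
\begin{proof}
We have $eq^2=|A_0|+\sum_i|K_i|$, so $e\ge\alpha$ and
\begin{equation}\label{eq:m}
m=(e-\alpha\pm2\eps)q\;.
\end{equation}
Form $E_0\subseteq E$ by keeping each cell independently with probability $\alpha/(2e)\le1/2$. By (S1), Chernoff's inequality and a union bound over the $4^q$ pairs $(X,Y)$, we may assume that $E_0$ is $(\alpha/2,2\delta)$-uniform and that every line contains $(e-\alpha/2\pm4\delta)q$ cells of $E\sm E_0$.

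By K\H{o}nig's edge colouring theorem, $E\sm E_0$ is the disjoint union of $\lfloor(e-\alpha/2+4\delta)q\rfloor$ matchings. Every line is missed by at most $8\delta q$ of them, so at most $8\delta q/\eps$ of them have size less than $(1-\eps)q$. By~\eqref{eq:m}, we can choose $m$ of the others, say $J_1,\dots,J_m$.

We place $K_1,\dots,K_m$ in turn. Say that $K_i$ \emph{disturbs} a line if it puts two vertices in it, or if the line is light for $K_i$ and receives no vertex. At step $i$, apply Lemma~\ref{lem:one} with $J_0=J_i$, with $F$ the set of empty cells outside $J_i\cup\dots\cup J_m$, and with $\Lambda$ the set of lines that have been disturbed at least $80\eps q$ times. By (T1) there are at most $20\eps q^2$ disturbances in all, so $|\Lambda|\le q/4$. By (T2), no line is disturbed more than $81\eps q$ times.

Let us check that (F1) and (F2) hold at every step. Initially $F\supseteq E_0$. At step $j$, a line gives up one empty cell for each vertex of $K_j$ that it receives, while its cell in $J_j$, if it has one, stops being set aside. Its number of cells in $F$ therefore falls by at most one if $J_j$ misses it, and by at most one more if it receives two vertices. This number is always at least $(\alpha/2-2\delta-8\delta-81\eps)q\ge\alpha q/4$. Moreover, $F$ contains all empty cells of $E_0$, and at most $80\sqrt\eps\,q^2$ cells of $E_0$ are ever filled. So for $|X|,|Y|\ge\alpha q/8$,
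$$|F\cap(X\times Y)|\ge(\alpha^3/128-2\delta-80\sqrt\eps)q^2>q\;.$$

Finally, fix a line $\ell$. If $\ell$ is heavy for $K_i$ at step $i$, then at least $\sqrt\eps\,q$ edges join $K_i$ to vertices outside $K_i$ that lie in $\ell$. Over all $i$, the vertices of $S$ in $\ell$ account for at most $2\eps q^2$ such edges by (S3), and the other vertices in $\ell$ for at most $\eps q^2$. Hence $\ell$ is heavy for at most $3\sqrt\eps\,q$ of the $\eps$-cliques, and at least $m-81\eps q-3\sqrt\eps\,q$ of them put a vertex in $\ell$. By (S1) and~\eqref{eq:m}, at most $2\alpha q$ cells of $\ell$ stay empty.
\end{proof}

\section{Completing the placement}\label{sec:complete}

It remains to put the vertices of $A_0$ into the $|A_0|$ empty cells.

\begin{definition*}
Let $v\in A$ be unplaced and let $z$ be an empty cell. A \emph{$(v,z)$-switching} is a pair of cells $z_1,z_2$, occupied by vertices $u_1,u_2\in A$, such that no two of $z,z_1,z_2$ share a line, $z_1$ is open for $v$, $z_2$ is open for $u_1$ and $z$ is open for $u_2$.
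\end{definition*}

Putting $v$ in $z_1$, $u_1$ in $z_2$ and $u_2$ in $z$ gives a placement with one more vertex. As in Step 3 above, we find a switching by looking for an edge between two large neighbourhoods. This standard device is used in~\cite{CP}, for instance, to count switchings along $6$-cycles.

\begin{lemma}\label{lem:complete}
There is a placement of $V(G)$.
\end{lemma}
\begin{proof}
Starting from $\varphi_2$, we perform $|A_0|\le2\alpha q^2$ switchings. Call a line \emph{crowded} if it has contained the cell $z_1$ or $z_2$ of at least $\sqrt\alpha\,q$ earlier switchings. At most $8\sqrt\alpha\,q$ lines are ever crowded, and we never choose $z_1$ or $z_2$ in a crowded line. No switching creates a new empty cell. So, by Lemma~\ref{lem:all}, the switchings move at most $2\alpha q+\sqrt\alpha\,q+1\le2\sqrt\alpha\,q$ vertices into any one line. Note also that vertices outside $A$ never move, and that a cell occupied by a vertex of $A$ remains so.

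Let $v$ be unplaced and let $z$ be empty. Call a cell \emph{allowed} if it lies neither in a crowded line nor in a line through $z$. At most $9\sqrt\alpha\,q^2$ cells are not allowed.

Let $Y$ be the set of allowed cells occupied by a vertex of $A$ for which $z$ is open. Since $\varphi_1$, the two lines through $z$ have received at most $2q$ vertices of $\eps$-cliques, each with at most $\eps q$ neighbours in $A$, and at most $4\sqrt\alpha\,q$ other vertices. At most $2\alpha q^2$ vertices of $A$ are unplaced. By (S5),
$$|Y|\ge\sigma^2|A|-(5\delta+2\eps+4\sqrt\alpha+2\alpha+9\sqrt\alpha)q^2\ge\sigma^2\beta q^2/8\;.$$
Let $U$ be the set of vertices of $A$ that occupy an allowed cell which is open for $v$. By (S4) and (S2),
$$|U|\ge(\sigma^2\beta/5-3\delta-9\sqrt\alpha)q^2\ge\sigma^2\beta q^2/8\;.$$

By (S6), at least $(\sigma^6\beta^2/64-\delta)q^4$ pairs $(u_1,z_2)\in U\times Y$ have $z_2$ open for $u_1$ under $\varphi_1$. The vertices of the $\eps$-cliques have since spoiled at most $q^2\cdot\eps q\cdot2q$ of these pairs. The at most $6\alpha q^2$ moves made by switchings have spoiled at most $12\alpha q^4$. In at most $2q^3$ pairs, $z_2$ shares a line with the current cell $z_1$ of $u_1$. As $\delta,\eps,\alpha\ll\beta$, some pair is left, and it gives a $(v,z)$-switching that avoids the crowded lines.
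\end{proof}

\section{Proofs of Theorem~\ref{main} and Theorem~\ref{function}}\label{sec:final}

Decreasing $\beta$ only weakens the assumption made in Section~\ref{sec:sparse}. Lemma~\ref{lem:complete} therefore gives the following.

\begin{proposition}\label{prop}
For every $\beta>0$ there exists $q_0$ such that the following holds for all $q\ge q_0$. If $G$ has $q^2$ vertices, $\Delta(G)<q$ and at least $\beta q^2$ vertices are $\beta$-sparse, then $\Oc(G)=q$.
\end{proposition}

In what follows we always pad $G$ to $q^2$ vertices with isolated ones, which are $\beta$-sparse for all $\beta\le1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\beta$ with $1/q\ll\beta\ll\gamma$. As $G$ is not $(\gamma,q)$-extremal, Lemma~\ref{lem:dico} provides $\beta q^2$ vertices that are $\beta$-sparse. Now apply Proposition~\ref{prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{function}]
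We may assume that $\eps<1$. For the first bound, let $q=\lfloor(1+\eps)\max\{\Delta,\sqrt n\}\rfloor$. Then $n\le q^2$ and $\Delta\le(1-\eps/3)q$, so every vertex is $(\eps/3)$-sparse.

For the second, let $q=\max\{\Delta+1,\lceil\sqrt n\,\rceil\}$. If $\Delta\le(1-\eps)\sqrt n$, then every vertex is $\eps$-sparse. If $\Delta\ge(1+\eps)\sqrt n$, then the padding adds at least $\eps q^2/2$ isolated vertices.

In each case $q\ge\sqrt n$ is large, and Proposition~\ref{prop} applies with $\beta=\eps/3$.
\end{proof}

\section{Applications}\label{sec:appl}

Our first application replaces the extremality condition by one that is easy to test. A graph with $q^2$ vertices and maximum degree less than $q$ has fewer than $q^4/6$ triangles. Any fixed proportional saving on this number is enough.

\begin{corollary}\label{cor:tri}
For every $\gamma>0$ there exists $q_0$ such that the following holds for all $q\ge q_0$. If $G$ has at most $q^2$ vertices, $\Delta(G)<q$ and $G$ has at most $(1-\gamma)q^4/6$ triangles, then $\Oc(G)\le q$.
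\end{corollary}
\begin{proof}
Let $\beta=\gamma/2$. If fewer than $\beta q^2$ vertices of the padded graph are $\beta$-sparse, then the number of triangles exceeds $\frac13(1-\beta)q^2\cdot(1-\beta)q^2/2\ge(1-\gamma)q^4/6$. So Proposition~\ref{prop} applies.
\end{proof}

Our second application confirms Conjecture~\ref{conj} for large graphs of bounded clique number, and so for large graphs of bounded chromatic number.

\begin{corollary}
For every $r\ge3$ there exists $n_0$ such that every $K_r$-free graph $G$ with $n\ge n_0$ vertices and $\Delta(G)<\sqrt n$ satisfies $\Oc(G)=\lceil\sqrt n\,\rceil$.
\end{corollary}
\begin{proof}
Let $q=\lceil\sqrt n\,\rceil$. Neighbourhoods are $K_{r-1}$-free, so every vertex is $(1/r)$-sparse by Tur\'an's theorem. Apply Proposition~\ref{prop}.
\end{proof}

\section{Further remarks}\label{sec:rem}

We end with some comments on the limits of our results.
\begin{itemize}
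\item[1)] Conjecture~\ref{conj} remains open for small graphs and for graphs within $o(n^{3/2})$ edges of a disjoint union of cliques of order $\lceil\sqrt n\,\rceil$. The graph $qK_q$ itself is no counterexample, since its orthogonal $q$-colourings correspond to Latin squares. Our proof needs a positive proportion of sparse vertices to fill the cells left over by Lemma~\ref{lem:all}. In the extremal case the almost-cliques would have to fill these cells themselves.

\item[2)] We believe that Theorem~\ref{main} holds for extremal graphs too, so that $\Oc(G)\le\max\{\Delta(G)+1,\lceil\sqrt n\,\rceil\}$ for every large graph. This would be an orthogonal version of the Hajnal--Szemer\'edi theorem.

\item[3)] One cannot allow $\Delta(G)=q$ in Theorem~\ref{main}, even for $q$-colourable graphs. In $K_{q+1}$ minus an edge, the two non-adjacent vertices receive the same colour in every proper $q$-colouring, so there is no orthogonal one. It would be interesting to know whether, for $n\le(1-\eps)\Delta^2$ and large $\Delta$, every graph with $\Oc(G)=\Delta+1$ contains $K_{\Delta+1}$ minus an edge.

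\item[4)] Caro and Yuster~\cite{CY} also considered $k\ge3$ pairwise orthogonal colourings. It is natural to ask whether $\Delta+1$ colours are still enough when $k$ is fixed and $n\le(1-\eps)\Delta^2$. Our use of K\H{o}nig's theorem in Lemma~\ref{lem:all} is particular to $k=2$.
\end{itemize}

\end{document}
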